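# A short proof of the Bearden–Crann theorems on amenable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bearden and Crann characterized amenable actions of locally compact groups by injectivity, or the weak expectation property, of the crossed product over the Fourier algebra. We prove their W\*- and C\*-theorems together, using only textbook facts. In the C\*-theorem, nuclearity is weakened to Lance's weak expectation property. The one deep property of exact groups that is needed, amenability at infinity, is proved directly in about a page.

## 1. The theorems

Throughout, $G$ is an arbitrary locally compact group with left Haar measure and modular function $\Delta$. Its regular representations are $\lambda$ and $\rho$, and $\tau$ denotes left translation.

*Modules* are right completely contractive operator modules, not necessarily essential or faithful. *Morphisms* are completely contractive module maps. A module $X$ is *injective* if morphisms into $X$ extend along completely isometric morphisms. It has the *weak expectation property* (WEP) if the canonical map $X\to X^{**}$ extends to a morphism on every module containing $X$.

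Given a dynamical system $(A,G,\alpha)$, the algebra $L^1(G)$ acts on $A$ by $a\cdot f=\int f(s)\alpha_{s^{-1}}(a)\,ds$. The Fourier algebra $A(G)=VN(G)_*$ acts on the von Neumann crossed product $G\bar\ltimes A$, or the reduced crossed product $G\ltimes A$, through the dual coaction. On $C_c(G,A)$ this action is pointwise multiplication.

A W\*-system is *amenable* if there is a norm one projection $P:L^\infty(G)\bar\otimes A\to A$ with $P(\tau_s\otimes\alpha_s)=\alpha_sP$ [AD1].

For a C\*-system, $A''_\alpha$ is the quotient of $A^{**}$ whose predual consists of the functionals with norm continuous orbit. The system is *amenable* [BEW] if there is a net of norm continuous, compactly supported functions $\theta_i:G\to Z(A''_\alpha)$ of positive type, with $\|\theta_i(e)\|\le1$ and $\theta_i\to1$ weak\*, uniformly on compact sets. *Positive type* means that all finite matrices $[\alpha_s(\theta_i(s^{-1}t))]_{s,t}$ are positive. In particular $\|\theta_i(g)\|\le1$ for all $g$.

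The group $G$ is *exact* if the reduced crossed product preserves short exact sequences [KW].

**Theorem A** ([BC1, Theorem 5.2]). *For a W\*-system $(A,G,\alpha)$ with $A$ injective, the following are equivalent:*

1. *the system is amenable;*
2. *$G\bar\ltimes A$ is $A(G)$-injective;*
3. *$A$ is $L^1(G)$-injective.*

**Theorem B** ([BC1, Theorem 5.4] for nuclear $A$). *Let $(A,G,\alpha)$ be a C\*-system in which $A$ is nuclear, or more generally has Lance's WEP. Consider the conditions:*

1. *the system is amenable;*
2. *$G\ltimes A$ has the $A(G)$-WEP;*
3. *$A$ has the $L^1(G)$-WEP.*

*Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $G$ is exact, all three are equivalent.*

### Earlier proofs

The proof of Theorem A in [BC1] uses Renaud's invariant mean on $VN(G)$ [Re] and several results on quantum groups from [CN, Cr]. McKee and Pourshahami [MP, Theorem 3.5] independently proved $(1)\Leftrightarrow(2)$, also using [Re, CN], and showed that (2) forces $A$ to be injective. De Ro [DR] extended the theorem to locally compact quantum groups.

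The only proof of Theorem B that I know is in [BC1]. It combines Theorem A with the Herz–Schur approximation theorem of [BC2], equality of the full and reduced crossed products [BEW], and injectivity of $A''_\alpha$. Its implication $(3)\Rightarrow(1)$ rests, through [BEW], on amenability at infinity of exact groups. That theorem is due to Ozawa [Oz] for discrete groups, Brodzki–Cave–Li [BCL] for second countable groups, and Ozawa–Suzuki [OS] in general. The proof in [BCL] in turn uses the coarse geometric results of Roe–Willett [RW] and Sako [Sa].

### What is new

The contribution is a proof that assumes none of those results. There are three simplifications.

- One Hahn–Banach extension of evaluation at $e$ gives all the module injectivity needed, over both $L^1(G)$ and $A(G)$ (Lemma 1). Theorem A keeps its familiar outline, but needs no quantum group theory or invariant mean on $VN(G)$.
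- In Theorem B, the weak expectation is a limit of the explicit maps (4.1), built directly from the functions $\theta_i$. This bypasses Theorem A, the approximation theorem, full crossed products and nuclearity.
- Amenability at infinity follows from one short exact sequence and one finite-dimensional separation argument, with no countability reduction (Section 5).

Several ideas are borrowed. Averaging over an amenable action goes back to [AD1]. Square roots of positive type functions are due to Godement, and appear for actions in [AD2]. The restriction and lifting arguments in §4.2 and §4.3 follow [BC1], and the passage to the centre in §4.4 follows [BEW]. Lemma 1 adapts the slice map construction of [CN], using a counit as in [BT] and a multiplicative domain argument as in [NV]. Section 5 retains the route through operator norm localization [CTWY, Sa, RW]. Convex duality has been applied to property A in [El, BN].

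## 2. Setting

Besides the basic construction of crossed products, we use the following standard facts. We abbreviate "unital completely positive" to ucp.

**(F1)** $B(H)$ is an injective operator space. Unital complete contractions are ucp, as are norm one projections onto unital C\*-subalgebras. A ucp map is a bimodule map over any C\*-subalgebra on which it is multiplicative. This applies to the algebra generated by a unitary whose image is unitary. See [BO].

**(F2)** For von Neumann algebras $S_1,S_2$, slicing identifies $S_1\bar\otimes S_2$ with $CB((S_1)_*,S_2)$ completely isometrically [ER, 7.1.5 and 7.2.4]. Hence every complete contraction $\phi$ between von Neumann algebras, normal or not, has a completely contractive amplification $\mathrm{id}\otimes\phi$, given by composition. It commutes with normal completely bounded maps on the other tensor factor.

**(F3)** For a W\*-system $(M,G,\alpha)$, the crossed product is the fixed point algebra of $\beta_s=\mathrm{Ad}\rho_s\otimes\alpha_s$ in $B(L^2G)\bar\otimes M$ [Ta, §X.1].

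### One notation for both theorems

In the W\*-case put $C=G\bar\ltimes A$, $\tilde A=A$ and $\tilde C=C$. In the C\*-case put $C=G\ltimes A$, $\tilde A=A^{**}$ and $\tilde C=C^{**}$.

Realize $\tilde C$ as a von Neumann algebra on a Hilbert space $H$. It is generated by a nondegenerate copy of $A$ and a strongly continuous unitary representation $u$ implementing $\alpha$. Both consist of multipliers of $C$. Put $M=A''\subset\tilde C$, with action $\alpha_s=\mathrm{Ad}\,u_s$. The hypothesis on $A$ gives a ucp map
$$\kappa:B(H)\to M,\qquad \kappa|_A=\mathrm{id}.$$
In the W\*-case $M=A$, and this is injectivity. In the C\*-case it is the definition of Lance's WEP, which nuclear algebras have [La].

Regard $M_*$ as a closed subspace of $\tilde A_*$, and write $(f\cdot\mu)(a)=\mu(a\cdot f)$. Then
$$f\cdot\mu\in M_*\qquad(f\in L^1(G),\ \mu\in\tilde A_*).\tag{2.1}$$
This is trivial in the W\*-case. In the C\*-case, if $\mu$ is a coefficient of a representation of $A$, then $f\cdot\mu$ is a coefficient of the induced regular representation of $C$, restricted to $A$.

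Elements of $M_*$ have norm continuous orbits. Conversely, a functional $\mu$ with norm continuous orbit is a norm limit of functionals $f\cdot\mu$. Thus $M=A''_\alpha$ in the C\*-case, as observed in [OS].

Put
$$\mathcal B=B(L^2G)\bar\otimes B(H),\qquad \mathcal M=B(L^2G)\bar\otimes M,\qquad \mathcal D=L^\infty(G)\bar\otimes B(H).$$
The unitary $(U\zeta)(t)=u_t\zeta(t)$ on $L^2(G,H)$ normalizes $L^\infty(G)\bar\otimes M$ and satisfies
$$U(\lambda_g\otimes1)U^*=\lambda_g\otimes u_g,\qquad U(\rho_g\otimes u_g)U^*=\rho_g\otimes1.\tag{2.2}$$
The regular representation is a normal $*$-homomorphism $\pi:\tilde C\to\mathcal M$, faithful on $C$, with range $G\bar\ltimes M$. It is given by
$$\pi(x)=U^*(1\otimes x)U\quad(x\in M),\qquad \pi(u_g)=\lambda_g\otimes1.$$

### The module actions

The action $\tau_s=\mathrm{Ad}(\lambda_s\otimes1)$ makes $\mathcal D$ an $L^1(G)$-module, and $\pi:A\to\mathcal D$ is a completely isometric morphism.

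Define $W\in VN(G)\bar\otimes L^\infty(G)$ by $(W\zeta)(r,t)=\zeta(tr,t)$. It is the function $t\mapsto\lambda_t^*$. For any von Neumann algebra $S$, an element $v\in A(G)$ acts on $B(L^2G)\bar\otimes S$ and on $\tilde C$ by
$$T\cdot v=(v\otimes\mathrm{id})\big(W^*(1\otimes T)W\big),\qquad z\cdot v=(v\otimes\mathrm{id})\big(U\pi(z)U^*\big).\tag{2.3}$$
Here and below $W$ acts on the first two tensor factors.

Say that $F(\lambda_g\otimes1)$, for $F\in L^\infty(G)\bar\otimes S$, and $xu_g$, for $x\in M$, have *degree* $g$. The maps (2.3) are normal and multiply elements of degree $g$ by $v(g)$. So the second formula gives the usual action on $C$, and its bidual on $C^{**}$.

Elements having a degree span weak\* dense subspaces. Therefore *a normal map that preserves degrees is an $A(G)$-module map*. In particular, $\pi$ is one.

## 3. Two lemmas

**Lemma 1.** *$\mathcal D$ is $L^1(G)$-injective, and $\mathcal B$ is $A(G)$-injective.*

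*Proof.* Extend evaluation at $e$ from $C_b(G)$ to a state $\omega$ on $B(L^2G)$. For $h\in L^\infty(G)$ and $f\in L^1(G)$, the function $(h\cdot f)(r)=\int f(t)h(tr)\,dt$ is continuous. Hence
$$\omega(h\cdot f)=\int fh.\tag{3.1}$$

Let $Y$ be a module over $\mathcal A=L^1(G)$ or $A(G)$. Any complete contraction $\psi:Y\to S$ into a von Neumann algebra gives a morphism
$$\psi^\sharp:Y\to CB(\mathcal A,S)=\mathcal A^*\bar\otimes S,\qquad \psi^\sharp(y)(a)=\psi(y\cdot a).$$
Let $X\subset Y$ be a submodule.

First let $\phi:X\to\mathcal D$ be an $L^1(G)$-morphism. Extend $(\omega\otimes\mathrm{id})\phi$ to a complete contraction $\psi:Y\to B(H)$. For $x\in X$, (3.1) gives
$$\psi^\sharp(x)(f)=(\omega\otimes\mathrm{id})(\phi(x)\cdot f)=(f\otimes\mathrm{id})\phi(x).$$
Thus $\psi^\sharp$ extends $\phi$.

Now let $\phi:X\to\mathcal B$ be an $A(G)$-morphism, and extend it to a complete contraction $\psi:Y\to\mathcal B$. By (2.3), $\psi^\sharp(x)=W^*(1\otimes\phi(x))W$ for $x\in X$. So $\Gamma\psi^\sharp$ extends $\phi$, where $\Gamma$ is the ucp map
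$$\Gamma:B(L^2G)\bar\otimes\mathcal B\to\mathcal B,\qquad \Gamma(Z)=(\omega\otimes\mathrm{id})(WZW^*).$$

It remains to see that $\Gamma$ is a module map. The operator $W(h\otimes1)W^*$ is multiplication by $(r,t)\mapsto h(tr)$, so (3.1) gives $\Gamma(h\otimes1_{\mathcal B})=h\otimes1_H$. Therefore $\mathrm{id}_{VN(G)}\otimes\Gamma$ sends the unitary $W\otimes1_{\mathcal B}$ to the unitary $W\otimes1_H$. By (F1),
$$(\mathrm{id}\otimes\Gamma)\big(W^*(1\otimes Z)W\big)=W^*(1\otimes\Gamma(Z))W.$$
Slicing by $v$ gives $\Gamma(Z\cdot v)=\Gamma(Z)\cdot v$. ∎

The second lemma is well known.

**Lemma 2.** *Let $\sigma_j:B\to S_j$ $(j=1,2)$ be nondegenerate representations of a C\*-algebra in von Neumann algebras. If $E:S_1\to S_2$ is a complete contraction with $E\sigma_1=\sigma_2$, then $E$ is ucp and is a bimodule map over the multiplier algebra of $B$.*

*Proof.* Let $(b_i)$ be a positive contractive approximate unit of $B$. For a normal state $\nu$ on $S_2$, put $z=\nu(E(1))$. Then $|z|\le1$ and $|2-z|=\lim_i|\nu E(2\sigma_1(b_i)-1)|\le1$, so $z=1$. Thus $E$ is ucp, and is a $B$-bimodule map by (F1).

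For a multiplier $m$ we get $E(\sigma_1(m))\sigma_2(b)=\sigma_2(mb)$ for all $b\in B$. Hence $E(\sigma_1(m))=\sigma_2(m)$, and (F1) applies again. ∎

## 4. Proof of Theorems A and B

A submodule $X$ of an injective module $I$ is injective exactly when it is a retract of $I$. It has the WEP exactly when $X\to X^{**}$ extends to a morphism on $I$, because the inclusion $X\to I$ extends to every module containing $X$. By Lemma 1, conditions (2) and (3) of either theorem are therefore equivalent, respectively, to:

- **(2′)** There is an $A(G)$-morphism $E:\mathcal B\to\tilde C$ with $E\pi=\mathrm{id}$ on $C$.
- **(3′)** There is an $L^1(G)$-morphism $\Psi:\mathcal D\to\tilde A$ with $\Psi\pi=\mathrm{id}$ on $A$.

We add one more condition:

- **(4)** There is a $G$-equivariant ucp map $Q:\mathcal D\to M$ with $Q\pi=\mathrm{id}$ on $A$.

We prove $(1)\Rightarrow(2')\Rightarrow(4)\Leftrightarrow(3')$ and $(4)\Rightarrow(1)$. Exactness is used only for the last implication, in the C\*-case.

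### 4.1. (1) implies (2′)

The map $\mathrm{id}\otimes\kappa:\mathcal B\to\mathcal M$ is an $A(G)$-morphism by (F2), and it fixes $\pi(C)$. Indeed, in the W\*-case it fixes $\mathcal M$. In the C\*-case it fixes $\pi(a)(z\otimes1)$ for $a\in A$ and $z\in B(L^2G)$, since the slices of this operator have the form $a\cdot f\in A$. So it suffices to construct $E$ on $\mathcal M$.

**The W\*-case.** Amplify $P$ by the identity of $B(L^2G)$ to a ucp projection $\tilde P:L^\infty(G)\bar\otimes\mathcal M\to\mathcal M$. By (F2), it commutes with the $A(G)$-action on $B(L^2G)$, and $\tilde P(\tau_g\otimes\beta_g)=\beta_g\tilde P$. Define the ucp map
$$E_0(T)=\tilde P\big(s\mapsto\beta_s(T)\big),\qquad T\in\mathcal M.$$
Each $\beta_s$ preserves degrees, so $E_0$ is an $A(G)$-morphism. The function $s\mapsto\beta_s(T)$ is fixed by every $\tau_g\otimes\beta_g$, so $E_0(T)$ is $\beta$-invariant. Also $E_0$ fixes every $\beta$-invariant element. By (F3), $E_0$ projects onto $\pi(C)$. Take $E=\pi^{-1}E_0$.

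**The C\*-case.** Let $R_i$ be the integral operator on $L^2(G,H)$ with kernel $\alpha_s(\theta_i(s^{-1}t))$:
$$(R_i\zeta)(s)=\int\alpha_s(\theta_i(g))\,\zeta(sg)\,dg.$$
Its norm is at most $\int\|\theta_i(g)\|\Delta(g)^{-1/2}dg$. It is positive: for $\zeta\in C_c(G,H)$, the double integral $\langle R_i\zeta,\zeta\rangle$ is a limit of Riemann sums that are nonnegative because $\theta_i$ has positive type.

The kernel shows that $R_i$ commutes with $1\otimes M'$, with $1\otimes M$ and with every $\lambda_g\otimes u_g$. The same holds for $R_i^{1/2}$, which in particular lies in $\mathcal M$.

Fix $f\in C_c(G)$ with $f\ge0$ and $\int f=1$. Let $\omega_f=\langle\,\cdot\,f,f\rangle$, and define normal completely positive maps
$$\Phi_i(T)=(\omega_f\otimes\mathrm{id})\big(R_i^{1/2}\,UTU^*\,R_i^{1/2}\big),\qquad T\in\mathcal M.\tag{4.1}$$
For $F\in L^\infty(G)\bar\otimes M$, (2.2) gives
$$\Phi_i\big(F(\lambda_g\otimes1)\big)=(\omega_f\otimes\mathrm{id})\big(R_i^{1/2}UFU^*R_i^{1/2}(\lambda_g\otimes1)\big)\,u_g\ \in\ Mu_g.$$
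Thus $\Phi_i$ maps into $\tilde C$ and preserves degrees. Taking $F=\pi(x)$ with $x\in M$, so that $UFU^*=1\otimes x$, we get
$$\Phi_i(\pi(xu_g))=x\Big(\iint f(s)f(t)\,\alpha_s(\theta_i(s^{-1}gt))\,ds\,dt\Big)u_g.$$
In particular $\|\Phi_i(1)\|\le1$, so $\Phi_i$ is an $A(G)$-morphism.

Let $z=\int b(g)u_g\,dg$ with $b\in C_c(G,A)$, and let $\eta,\eta'\in H$. Then
$$\langle\Phi_i(\pi(z))\eta,\eta'\rangle=\iiint f(s)f(t)\,\big\langle\theta_i(s^{-1}gt)\,u_s^*u_g\eta,\ u_s^*b(g)^*\eta'\big\rangle\,ds\,dt\,dg.$$
The variables and the two vectors range over compact sets. The $\theta_i$ are uniformly bounded and tend weakly to $1$, uniformly on compact sets. Hence the integrand converges uniformly, and the integral tends to $\langle z\eta,\eta'\rangle$.

Let $E$ be a point-weak\* cluster point of $(\Phi_i)$. It is a morphism because $A(G)$ acts on $\tilde C$ by normal maps, and $E\pi=\mathrm{id}$ on $C$ by density.

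### 4.2. (2′) implies (4)

The morphism $\pi E:\mathcal B\to\pi(\tilde C)$ fixes $\pi(C)$. By Lemma 2 it is ucp, fixes $\pi(A)$, and commutes with $\mathrm{Ad}(\lambda_s\otimes1)$.

Let $F\in\mathcal D$ and $T=\pi E(F)$. Since $F$ has degree $e$, we have $T\cdot v=v(e)T$ for all $v\in A(G)$. By (2.3), $1\otimes T$ commutes with $W$. So $T$ commutes with the slices $t\mapsto v(t^{-1})$ of $W$, which generate the maximal abelian algebra $L^\infty(G)$. Thus $T\in L^\infty(G)\bar\otimes M$.

Like every element of $\pi(\tilde C)$, the operator $T$ commutes with each $\rho_s\otimes u_s$. By (2.2), $UTU^*\in L^\infty(G)\bar\otimes M$ is invariant under right translations, so it lies in $1\otimes M$. Hence $T\in\pi(M)$, and $Q=(\pi|_M)^{-1}\pi E|_{\mathcal D}$ satisfies (4).

### 4.3. (3′) is equivalent to (4)

Let $q:\tilde A\to M$ be the normal surjection extending the identity of $A$. It is an $L^1(G)$-morphism.

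Given $\Psi$, put $Q=q\Psi$. This map is ucp by Lemma 2. For $F\in\mathcal D$, $s\in G$ and $f\in L^1(G)$,
$$Q(\tau_sF)\cdot f=Q\big(F\cdot(\delta_{s^{-1}}*f)\big)=\alpha_s(Q(F))\cdot f.$$
Letting $f$ run through an approximate identity shows that $Q$ is equivariant.

Conversely, let $Q$ be given. For $x\in M$ and $f\in L^1(G)$, define $x\diamond f=y\cdot f\in\tilde A$, where $q(y)=x$. By (2.1) this does not depend on $y$. Since $q$ is a complete quotient map, $x\mapsto x\diamond f$ has cb-norm at most $\|f\|_1$. Moreover,
$$(x\cdot f)\diamond f'=x\diamond(f*f')=(x\diamond f)\cdot f'.$$

Take probability densities $f_i$ with supports shrinking to $e$, and define complete contractions
$$\Psi_i(F)=Q(F\cdot f_i)\diamond f_i.$$
The element $F\cdot f_i$ has a norm continuous orbit, so equivariance gives $Q((F\cdot f_i)\cdot f)=Q(F\cdot f_i)\cdot f$. Hence
$$\Psi_i(F\cdot f)\approx Q\big(F\cdot(f_i*f)\big)\diamond f_i=Q(F\cdot f_i)\diamond(f*f_i)\approx\Psi_i(F)\cdot f,$$
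where each error has norm at most $\|F\|\,\|f*f_i-f_i*f\|_1\to0$. Also $\Psi_i(\pi(a))=a\cdot(f_i*f_i)\to a$ weak\*. Any point-weak\* cluster point of $(\Psi_i)$ satisfies (3′).

### 4.4. (4) implies (1)

**The W\*-case.** Put $P(F)=Q(U^*FU)$ for $F\in L^\infty(G)\bar\otimes A$. Then $P(1\otimes a)=a$, and $P$ is equivariant by (2.2). This completes the proof of Theorem A. ∎

**The C\*-case, with $G$ exact.** The algebra $L^\infty(G)\otimes1$ commutes with $\pi(A)$, and $Q$ is an $A$-bimodule map. So $Q$ restricts to an equivariant ucp map
$$L^\infty(G)\to M\cap A'=Z(A''_\alpha).$$
Composing this map with the functions of Proposition 3 below gives the net required for amenability. This completes the proof of Theorem B. ∎

## 5. Exact groups

This section is independent of the preceding ones. It proves amenability at infinity in the form just used.

**Proposition 3.** *Let $G$ be exact, let $K_0\subset G$ be compact, and let $0<c<1$. There is a norm continuous, compactly supported function $\theta:G\to L^\infty(G)$, of positive type for $\tau$, with $\|\theta(e)\|\le1$ and $c\le\theta(g)\le1$ for $g\in K_0$.*

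*Proof.* Fix a compact symmetric neighbourhood $O$ of $e$, a real function $\xi\in C_c(G)$ supported in $O$ with $\|\xi\|_2=1$, and a compact symmetric set $K\supset O^2K_0O^2$.

Let $\ell^2G$ be the $\ell^2$-space of the underlying set of $G$. A matrix $T$ has *width* $K$ if $T_{xy}=0$ unless $x^{-1}y\in K$. For compact $L\subset G$ put
$$\|T\|_L=\sup_{x\in G}\|1_{xL}T1_{xL}\|.$$

**Step 1.** *There is a compact $L$ such that $c\|T\|\le\|T\|_L$ for every finitely supported $T$ of width $K$.*

We first recall how to compute reduced norms. For a C\*-system $(B,G,\gamma)$, with $B$ faithfully represented, and $F\in C_c(G,B)$, let $\mathrm{Op}(F)$ be the integral operator with kernel $\gamma_s(F(s^{-1}t))$. The unitary $\zeta(s)\mapsto\Delta(s)^{-1/2}\zeta(s^{-1})$ conjugates it to the regular representation of $\Delta^{-1/2}F$. So we may regard $G\ltimes B$ as the closure of these operators.

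The norm of $\mathrm{Op}(F)$ is the supremum of $\|1_\Omega\mathrm{Op}(F)1_\Omega\|$ over compact $\Omega\subset G$. Each such compression lies in $\mathcal K(L^2\Omega)\otimes B$, so its norm cannot increase on passing to an equivariant quotient of $B$.

Suppose the claim fails. For every compact $L$, choose a finitely supported $T_L$ of width $K$ with $\|T_L\|=1$ and $\|T_L\|_L<c$.

Let $D_s$ be the diagonal operator on $\ell^2G$ with entries $\xi(y^{-1}s)$, $y\in G$. It is supported on $sO$. The formula $(V\eta)(s)=D_s\eta$ defines an isometry $V:\ell^2G\to L^2(G,\ell^2G)$, and $VT_LV^*$ has kernel $D_sT_LD_t$.

Let $B$ be the C\*-algebra of bounded functions $(L,x)\mapsto b(L,x)\in B(\ell^2G)$ that have norm continuous orbit under $(\gamma_sb)(L,x)=b(L,xs)$. Let $I$ be the invariant ideal of those $b$ with $\sup_x\|b(L,x)\|\to0$ along the directed set of compact sets $L$. Put
$$F(g)(L,x)=D_xT_LD_{xg}.$$
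We have $\|D_{xs}-D_{xt}\|=\sup_y|\xi(ys)-\xi(yt)|$, and $F$ vanishes outside $OKO$. Thus $F\in C_c(G,B)$.

Represent $B$ by the direct sum of its point evaluations. The $(L,x)$-component of $\mathrm{Op}(F)$ has kernel $D_{xs}T_LD_{xt}$. It is a translate of $VT_LV^*$, so it has norm $1$. For $F'\in C_c(G,I)$, the $(L,e)$-component of $\mathrm{Op}(F')$ tends to $0$ in norm, since $F'$ has compact support and compact range. Therefore
$$\operatorname{dist}\big(\mathrm{Op}(F),\,G\ltimes I\big)\ge1.$$

Now fix a compact $\Omega$. Replacing by zero the components of $F$ with $L\not\supset\Omega O$ does not change its image $\dot F\in C_c(G,B/I)$. For the remaining $L$ we have $1_{x\Omega}V=1_{x\Omega}V1_{xL}$. So the corresponding components of $1_\Omega\mathrm{Op}(F)1_\Omega$ have norm
$$\|1_{x\Omega}VT_LV^*1_{x\Omega}\|\le\|T_L\|_L<c.$$
As $\Omega$ was arbitrary, $\|\mathrm{Op}(\dot F)\|\le c$. But by exactness the map $(G\ltimes B)/(G\ltimes I)\to G\ltimes(B/I)$ is isometric. This is a contradiction.

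**Step 2.** *There is a real positive semidefinite matrix $k$ on $G$, of width $L^{-1}L$, with $k_{xx}\le1$ for all $x$ and $k_{xy}\ge c$ whenever $x^{-1}y\in K$.*

By compactness of $[-1,1]^{G\times G}$, it suffices to find such a matrix on each finite set $X\subset G$. Let $\mathcal P$ be the cone of real positive semidefinite matrices on $X$ of width $L^{-1}L$, and let $\mathcal E=\{(x,y)\in X^2:x^{-1}y\in K\}$.

Consider the pairs $(a,b)\in\mathbb R^X\times\mathbb R^{\mathcal E}$ for which some $k\in\mathcal P$ satisfies $k_{xx}\le a_x$ on $X$ and $k_{xy}\ge b_{xy}$ on $\mathcal E$. They form a convex cone. It is closed, because the entries of a positive semidefinite matrix are bounded by its largest diagonal entry.

Suppose this cone misses the constant pair $(1,c)$. Then some functional $\sum d_xa_x-\sum\varphi_{xy}b_{xy}$ is nonnegative on the cone and negative at $(1,c)$. Taking $k=0$ shows that all $d_x$ and $\varphi_{xy}$ are nonnegative. Moreover,
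$$\sum\varphi_{xy}k_{xy}\le\sum d_xk_{xx}\quad(k\in\mathcal P),\qquad \sum d_x<c\sum\varphi_{xy}.\tag{5.1}$$
These inequalities survive if we symmetrize $\varphi$ and increase $d$ slightly. So assume that $\varphi$ is symmetric and all $d_x>0$.

Put $T_{xy}=\varphi_{xy}/\sqrt{d_xd_y}$ on $\mathcal E$, and $T_{xy}=0$ elsewhere. This matrix is self-adjoint and has width $K$. If $\eta\in\ell^2X$ is supported in a left translate of $L$, then $k_{xy}=|\eta_x||\eta_y|/\sqrt{d_xd_y}$ belongs to $\mathcal P$, and (5.1) gives $|\langle T\eta,\eta\rangle|\le\|\eta\|^2$. Hence $\|T\|_L\le1$. By Step 1,
$$c\sum\varphi_{xy}=c\,\langle T\sqrt d,\sqrt d\,\rangle\le\sum d_x,$$
contradicting (5.1).

**Step 3.** *Smoothing.* Locally compact groups are paracompact, so there is a locally finite continuous partition of unity $(p_j)$ with each $p_j$ supported in some $x_jO$. Put
$$w_j(s)=\int p_j(sr)\,\xi(r)^2\,dr.$$
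Each $w(s)$ is a finitely supported probability vector, and $w_j(s)\neq0$ implies $x_j\in sO^2$. Also
$$\sup_x\|w(xs)-w(xt)\|_1\le\|\tau_s(\xi^2)-\tau_t(\xi^2)\|_1.\tag{5.2}$$
Therefore
$$h(s,t)=\sum_{j,l}w_j(s)w_l(t)\,k_{x_jx_l}$$
is a continuous positive semidefinite kernel of width $O^2L^{-1}LO^2$. It satisfies $|h|\le1$, and $h(s,t)\ge c$ when $s^{-1}t\in K_0$.

Define $\theta(g)(x)=h(x^{-1},x^{-1}g)$. Then $\theta$ has compact support and the required bounds, and it is norm continuous by (5.2). It has positive type because
$$\tau_s(\theta(s^{-1}t))(x)=h(x^{-1}s,x^{-1}t).\qquad∎$$
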